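\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathtools}
\usepackage[margin=1.04in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2(\cdot)}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[An elementary proof of the integral test]{An elementary proof of Lerner's integral test for the maximal operator on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner recently showed that, for $1<p_-\le p_+<\infty$, boundedness of the Hardy--Littlewood maximal operator on $L^{p(\cdot)}(\R^n)$ is equivalent to the convergence of one integral built from $p(\cdot)$. His proof relies on Diening's duality theorem, a self-improvement theorem, and the variable $A_\infty$ criterion. We give a short proof that needs none of these. It uses only the Calder\'on--Zygmund decomposition, the inequalities of Jensen and H\"older, and basic properties of the Luxemburg norm. Diening's averaging criterion and duality theorem follow as consequences.
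\end{abstract}

\keywords{Maximal operator, variable Lebesgue spaces, integral test, averaging operators.}
\subjclass[2020]{42B25, 46E30}

\maketitle

\section{Introduction}
Given a measurable exponent $p(\cdot):\R^n\to[1,\infty)$, the variable Lebesgue space $L^{p(\cdot)}(\R^n)$ is determined by the modular and the norm
\[
 \rho_p(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,\qquad
 \norm f p=\inf\{\lambda>0:\rho_p(f/\lambda)\le1\}.
\]
We denote by $p_-$ and $p_+$ the essential infimum and supremum of $p(\cdot)$, always assume that $1<p_-\le p_+<\infty$, and put $p'=p/(p-1)$. Cubes are half-open and axis-parallel, and $\av f_Q$ is the mean of $f$ over $Q$. We are concerned with the boundedness on $L^{p(\cdot)}$ of the Hardy--Littlewood maximal operator
\[
 Mf(x)=\sup_{Q\ni x}\av{|f|}_Q .
\]
Background on this problem can be found in \cite{CF,DHHR}.

The first necessary and sufficient condition is due to Diening \cite{Diening}. It asks that the averaging operators
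\[
 T_{\mathcal F}f=\sum_{Q\in\mathcal F}\av f_Q\,\chi_Q
\]
be bounded uniformly over all families $\mathcal F$ of pairwise disjoint cubes. It implies the duality theorem: $M$ is bounded on $L^{p(\cdot)}$ exactly when it is bounded on $L^{p'(\cdot)}$. New proofs of these two results appear in \cite{Shalukhina} and \cite{Dual}, respectively. Other criteria were found by Lerner \cite{Crit,Ainf} and by Gon\c calves, Oikari and Roberts \cite{GOR}.

Most recently, Lerner \cite{Test} reduced the question to the convergence of a single integral. Let $Q_v(x)$ denote the cube of side $v$ centered at $x$. For a cube $Q$ and $s>0$ put
\[
 F_Q(s)=\max_{r\in\{p,p'\}}\bigl\langle s^{\,r/r_Q-1}\bigr\rangle_Q,\qquad r_Q=\av r_Q,
\]
and for $C>1$ put
\[
 \Lambda_C(Q)=\bigl|\{0<s<1/|Q|:F_Q(s)>C\}\bigr|,\qquad
 I_C=\int_{\R^n}\int_0^\infty\Lambda_C(Q_v(x))\,\frac{dv}{v}\,dx .
\]

\begin{theorem}[{\cite[Theorem~1.1]{Test}}]\label{main}
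Assume that $1<p_-\le p_+<\infty$. Then $M$ is bounded on $L^{p(\cdot)}(\R^n)$ if and only if $I_C<\infty$ for some $C>1$.
\end{theorem}

The proof in \cite{Test} first replaces $F_Q$ by a second function, formed with harmonic means. It then derives necessity from the duality theorem and the self-improvement theorem of \cite{LO}. Sufficiency is derived from the variable $A_\infty$ criterion of \cite{Ainf}, which in turn rests on Diening's work. Our purpose is to prove Theorem~\ref{main} directly, without these three theorems and without the second function.

The main new point is in the sufficiency part. To each Calder\'on--Zygmund cube $Q$ of $f$, apart from a negligible subfamily, the hypothesis attaches a number $b_Q$ that plays the role of $\av f_Q^{\,p-1}$. We test against the single function $g=\max_Q b_Q\chi_Q$. Sorting the cubes by the size of $b_Q$, rather than that of $\av f_Q$, gives $\rho_{p'}(g)\le c\int fg$ at once. For constant $p$ this is the classical inequality $\int(Mf)^p\le c\int f(Mf)^{p-1}$ behind Doob's maximal theorem, and it finishes the proof in the same way. For necessity we use only the operators $T_{\mathcal F}$. They are self-adjoint, so $p(\cdot)$ and $p'(\cdot)$ can be treated alike.

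Several ideas come from earlier work. From \cite{Test} we keep the outline of the necessity part (a packing bound, a bound on small cubes, and the final integration). The way of discarding cubes and selecting $s$ in Step~3 of the sufficiency part is also taken from there. Lemma~\ref{family} is a form of the reverse H\"older inequality for disjoint cubes in \cite{L17} and \cite[Lemma~3.1]{Shalukhina}. We prove it in full by the argument used in \cite{Shalukhina}, which goes back to \cite[Lemma~5.5]{Diening}. Finally, the inequalities \eqref{pair} are close to the notion of an admissible pair in \cite{GOR}, where such pairs serve to prove a Jensen-type inequality.

Section~2 contains the elementary facts that we need. Theorem~\ref{main} is proved in Section~3, and Section~4 deduces Diening's two theorems from the proof.

\section{Preliminaries}
From now on $r$ stands for either $p$ or $p'$, and
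\[
 \beta=\max\{p_+,(p')_+\},\qquad a=2^{n+1}.
\]
After a change on a null set, $1<r\le\beta$ everywhere. The side length of $Q$ is denoted by $\ell_Q$.

\subsection{Norms and dyadic cubes}
We use the following textbook facts \cite[Lemmas~3.2.5 and~3.2.20, Corollary~3.2.14]{DHHR}:
\begin{gather}
 \min\{\norm f r,\norm f r^\beta\}\le\rho_r(f)\le\max\{\norm f r,\norm f r^\beta\},\label{modular}\\
 \int|fg|\le2\norm f r\norm g{r'},\qquad
 \norm g{r'}\le2\sup_{\norm f r\le1}\int|fg|.\label{holder}
\end{gather}
Also, $0\le f_j\uparrow f$ implies $\norm{f_j}r\uparrow\norm f r$, by monotone convergence.

Next we recall the Calder\'on--Zygmund decomposition. Let $0\le w\in L^1(\R^n)$ and $\lambda>0$. The \emph{cubes of height $\lambda$} are the maximal dyadic cubes $P$ with $\av w_P\ge\lambda$. They are pairwise disjoint, $w\le\lambda$ almost everywhere outside their union $\Omega(\lambda)$, and $\Omega(a\lambda)\subset\Omega(\lambda)$. Each of them satisfies
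\begin{equation}\label{cz}
 \lambda\le\av w_P\le2^n\lambda,\qquad
 |P\cap\Omega(a\lambda)|\le\frac1{a\lambda}\int_Pw\le\frac{|P|}2 .
\end{equation}
The same holds for the dyadic subcubes of any cube $Q$ on which $w$ is integrable, provided that $\lambda\ge\av w_Q$. On $\R^n$ one also has
\begin{equation}\label{cover}
 \{Mw>4^n\lambda\}\subset\bigcup\{3P:P\text{ is a cube of height }\lambda\}.
\end{equation}
Indeed, a cube $R$ with $\av w_R>4^n\lambda$ meets at most $2^n$ dyadic cubes with side in $[\ell_R,2\ell_R)$. On one of them the mean of $w$ exceeds $\lambda$, and its triple contains $R$.

\subsection{The function $F_Q$}
Jensen's inequality gives $F_Q\ge1$. By dominated convergence, $F_{Q_v(x)}(s)$ is a finite continuous function of $(x,v,s)$. Thus $I_C$ is the measure, with respect to $dx\,\frac{dv}v\,ds$, of the open set
\[
 U_C=\{(x,v,s):v>0,\ 0<s<v^{-n},\ F_{Q_v(x)}(s)>C\}.
\]

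\begin{lemma}\label{jensen}
For every cube $Q$ and every $s>0$,
\begin{enumerate}
\item[(a)] $F_Q(s^\theta)\le F_Q(s)$ whenever $0\le\theta\le1$;
\item[(b)] $s^{1/r_Q}\le\beta\av{s^{1/r}}_Q$;
\item[(c)] $s\le e^{2F_Q(s)}\,s^{1/p_Q}\,s^{1/(p')_Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $F_Q(s^\theta)\le F_Q(s)^\theta$, and (a) follows. The function $z\mapsto zs^{1/z}$ is convex for $z>0$, since its second derivative is $z^{-3}s^{1/z}\log^2s$. Hence $r_Qs^{1/r_Q}\le\av{rs^{1/r}}_Q$, which implies (b).

For (c), put $\psi_r=(r/r_Q-1)\log s$. This function has mean zero on $Q$, so its negative and positive parts satisfy $\av{\psi_r^-}_Q=\av{\psi_r^+}_Q\le\av{e^{\psi_r}}_Q\le F_Q(s)$. It remains to average over $Q$ the pointwise inequality
\[
 \Bigl(1-\frac1{p_Q}-\frac1{(p')_Q}\Bigr)\log s
 =-\frac{\psi_p}{p}-\frac{\psi_{p'}}{p'}\le\psi_p^-+\psi_{p'}^- .\qedhere
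\]
\end{proof}

\section{Proof of Theorem~\ref{main}}
\subsection{Necessity}\label{nec}
Let $M$ be bounded on $L^{p(\cdot)}$. Since $|T_{\mathcal F}f|\le Mf$, the operators $T_{\mathcal F}$ are uniformly bounded on $L^{p(\cdot)}$. As $\int gT_{\mathcal F}f=\int fT_{\mathcal F}g$ for $f,g\ge0$, by \eqref{holder} they are also uniformly bounded on $L^{p'(\cdot)}$. Thus there is $N\ge1$ such that
\begin{equation}\label{T}
 \norm{T_{\mathcal F}f}r\le N\norm f r\qquad(r=p,p')
\end{equation}
for every family $\mathcal F$ of pairwise disjoint cubes. Nothing else about $M$ will be used.

\begin{lemma}\label{family}
Assume \eqref{T}. There are $\eps>0$ and $C_1>1$ such that, for every $t>0$, each finite disjoint family $\mathcal F$ of cubes of total volume $1/t$ contains a cube $Q$ with $F_Q(t^{1+\eps})\le C_1$.
\end{lemma}

\begin{proof}
Fix $r$, let $E$ be the union of the cubes, and put
\[
 \varphi=\sum_{Q\in\mathcal F}t^{1/r_Q}\chi_Q,\qquad
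 w=\frac{\varphi^{r}}t=\sum_{Q\in\mathcal F}t^{\,r/r_Q-1}\chi_Q .
\]
The function $t^{1/r}\chi_E$ has modular one, and $\varphi\le\beta T_{\mathcal F}(t^{1/r}\chi_E)$ by Lemma~\ref{jensen}(b). Hence $\norm\varphi r\le\beta N$.

For $k\ge0$, take in each $Q\in\mathcal F$ the cubes of height $a^k\av w_Q$ for $w$. Let $\mathcal F_k$ be the family of all these cubes, $\Omega_k$ their union, and $\varphi_k=\varphi\chi_{\Omega_k}$. Then $\Omega_0=E$, and $\Omega_k$ is empty for large $k$ because $w$ is bounded. Since $\varphi$ is constant on each cube of $\mathcal F_k$, \eqref{cz} gives $\varphi_k\le2T_{\mathcal F_k}(\varphi_k-\varphi_{k+1})$. If $\nu=\norm{\varphi_k}r>0$, it follows that $\norm{\varphi_k-\varphi_{k+1}}r\ge\nu/(2N)$, and by \eqref{modular},
\[
 \rho_r(\varphi_{k+1}/\nu)=1-\rho_r\bigl((\varphi_k-\varphi_{k+1})/\nu\bigr)\le1-(2N)^{-\beta}.
\]
Therefore $\norm{\varphi_{k+1}}r\le\gamma\norm{\varphi_k}r$, where $\gamma=(1-(2N)^{-\beta})^{1/\beta}<1$. Iterating and using \eqref{modular} again, we get $\rho_r(\varphi_k)\le(\beta N)^\beta\gamma^k$.

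Choose $\eps>0$ with $a^\eps\gamma<1$, and put $\kappa=1/(1+\eps)$. From $\av w_Q\le\av{w^{1+\eps}}_Q^\kappa$ we obtain $\av{w^{1+\eps}}_Q^\kappa\le\av{w^{1+\eps}}_Q\av w_Q^{-\eps}$. Also, $w\le a^{k+1}\av w_Q$ almost everywhere on $Q\setminus\Omega_{k+1}$. Splitting $E$ into the sets $\Omega_k\setminus\Omega_{k+1}$, we find that
\[
 \sum_{Q\in\mathcal F}t|Q|\,\av{w^{1+\eps}}_Q^\kappa
 \le\sum_{Q\in\mathcal F}\int_Q\varphi^{r}\Bigl(\frac w{\av w_Q}\Bigr)^{\eps}
 \le\sum_{k\ge0}a^{(k+1)\eps}\rho_r(\varphi_k)
 \le\frac{(\beta N)^\beta a^\eps}{1-a^\eps\gamma}=:B .
\]
On $Q$ we have $w^{1+\eps}=(t^{1+\eps})^{r/r_Q-1}$. Adding the estimates for $r=p$ and $r=p'$ thus gives $\sum_Qt|Q|\,F_Q(t^{1+\eps})^\kappa\le2B$. Since $\sum_Qt|Q|=1$, the lemma holds with $C_1=(2B)^{1+\eps}$.
\end{proof}

Keep $\kappa=1/(1+\eps)$, and put $C=\max\{C_1,4N\}$ and $\eta=\beta^{-2}$. We claim that
\begin{equation}\label{small}
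 F_Q(s)\le C\qquad\text{if }|Q|<1\text{ and }|Q|^\eta\le s\le1/|Q| .
\end{equation}
Let $t=1/|Q|>1$. For $1\le s\le t$, apply Lemma~\ref{family} to $\{Q\}$ and use Lemma~\ref{jensen}(a). Now let $t^{-\eta}\le s<1$. The functions $t^{1/p}\chi_Q$ and $t^{1/p'}\chi_Q$ have norm one in $L^{p(\cdot)}$ and $L^{p'(\cdot)}$, respectively. By \eqref{holder} and \eqref{T},
\[
 \av{t^{1/p}}_Q\av{t^{-1/p}}_Q=\int_Qt^{1/p'}\,T_{\{Q\}}(t^{1/p}\chi_Q)\le2N .
\]
Since $\eta|r(y)-r(z)|\le|1/r(y)-1/r(z)|=|1/p(y)-1/p(z)|$, Jensen's inequality in $z$ yields
\[
 \bigl\langle s^{\,r/r_Q-1}\bigr\rangle_Q
 \le\frac1{|Q|^2}\int_Q\int_Qs^{\frac{r(y)-r(z)}{r_Q}}\,dz\,dy
 \le\frac1{|Q|^2}\int_Q\int_Qt^{\left|\frac1{p(y)}-\frac1{p(z)}\right|}\,dz\,dy\le4N .
\]
In the last step we used $t^{|u|}\le t^u+t^{-u}$. This proves \eqref{small}.

Next fix $v>0$ and $0<s<1$, and let $X=\{x:F_{Q_v(x)}(s)>C\}$. If $x_1,\dots,x_m\in X$ and the cubes $Q_v(x_j)$ are disjoint, then $mv^n<s^{-\kappa}$. Otherwise $t=1/(mv^n)$ would satisfy $t^{1+\eps}\le s<1$, and Lemmas~\ref{family} and~\ref{jensen}(a) would give $F_{Q_v(x_j)}(s)\le C$ for some $j$. When $m$ is as large as possible, the cubes $Q_{2v}(x_j)$ cover $X$. Hence $|X|\le2^ns^{-\kappa}$.

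Finally, every $(x,v,s)\in U_C$ satisfies $s<\min\{v^{-n},v^{n\eta}\}\le1$. This is clear for $v\ge1$ and follows from \eqref{small} for $v<1$. Integrating first in $x$ and recalling that $\kappa<1$, we conclude that
\[
 I_C\le2^n\int_0^1s^{-\kappa}\int_{s^{1/(n\eta)}}^{s^{-1/n}}\frac{dv}v\,ds
 =\frac{2^n(1+\beta^2)}n\int_0^1s^{-\kappa}\log\frac1s\,ds<\infty .
\]

\subsection{Sufficiency}\label{suf}
Assume that $I_C$ is finite for some $C$. The sets $U_C$ decrease to the empty set as $C\to\infty$, so $I_C\to0$. Fix $C>1$ with $8^nI_C\le\frac14\log2$.

\smallskip
\emph{Step 1. Enlarging the dyadic cubes.}
As $Q$ runs over all dyadic cubes, the boxes $Q\times(4\ell_Q,8\ell_Q)$ are pairwise disjoint and have measure $|Q|\log2$ with respect to $dx\,\frac{dv}v$. In each box choose a point $(x,v)$ at which $\Lambda_C(Q_v(x))$ does not exceed its mean over the box, and set $Q^*=Q_v(x)$. Then $3Q\subset Q^*$, $|Q^*|\le8^n|Q|$, and
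\begin{equation}\label{sum}
 \sum_{Q\text{ dyadic}}|Q^*|\,\Lambda_C(Q^*)\le\frac{8^nI_C}{\log2}\le\frac14 .
\end{equation}

\smallskip
\emph{Step 2. Reduction to a finite family.}
It is enough to estimate $Mf$ for bounded, compactly supported $f\ge0$. Write $u_Q=\av f_Q$, and consider the cubes of heights $a^k$, $k\in\mathbb Z$, for $f$. By \eqref{cover}, $Mf\le4^na\sup_Qu_Q\chi_{Q^*}$, with the supremum over these cubes. By monotone convergence it therefore suffices to prove, for every finite nonempty family $\mathcal S$ of them, that
\begin{equation}\label{goal}
 \norm h p\le c\norm f p,\qquad\text{where }h=\max_{Q\in\mathcal S}u_Q\chi_{Q^*},
\end{equation}
with $c$ depending only on $n,\beta,C$. A point lies in at most one cube of height $a^k$, and for this cube $a^k\le u_Q\le a^{k+1}/2$ by \eqref{cz}. Summing a geometric series gives
\begin{equation}\label{lacunary}
 \sum_{Q\in\mathcal S}u_Q\chi_Q\le2h .
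\end{equation}
The heights play no further role. Both \eqref{goal} and \eqref{lacunary} are unaffected if we keep $\mathcal S$ fixed and multiply $f$ by a positive constant. We may thus assume that
\[
 \sum_{Q\in\mathcal S}m_Q=1,\qquad\text{where }m_Q=\int_{Q^*}u_Q^{p(y)}\,dy .
\]
Then $\rho_p(h)\le1$, so $\norm h p\le1$, and we have to bound $\norm f p$ from below.

\smallskip
\emph{Step 3. The numbers $b_Q$.}
Let $\mathcal G$ consist of those $Q\in\mathcal S$ for which $m_Q>2|Q^*|\Lambda_C(Q^*)$. By \eqref{sum}, $\sum_{Q\in\mathcal G}m_Q\ge1/2$. We show that for each $Q\in\mathcal G$ there is $b_Q>0$ such that
\begin{equation}\label{pair}
 \frac1C\int_Qb_Q^{p'(y)}\,dy\le m_Q\le Kb_Q\int_Qf,\qquad K=2\cdot8^nCe^{2C}.
\end{equation}
Write $R=Q^*$. The interval $m_Q/(2|R|)<s<m_Q/|R|$ is contained in $(0,1/|R|)$ and is longer than $\Lambda_C(R)$. Hence it contains a point $s$ with $F_R(s)\le C$. For this $s$,
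\[
 \int_Rs^{\,r(y)/r_R}\,dy\le Cs|R|\le Cm_Q\qquad(r=p,p').
\]
Put $b_Q=s^{1/(p')_R}$. The case $r=p'$ gives the first inequality in \eqref{pair}. The case $r=p$ gives $\int_R(s^{1/p_R})^{p}\le\int_R(Cu_Q)^{p}$, so $s^{1/p_R}\le Cu_Q$. The second inequality now follows from Lemma~\ref{jensen}(c):
\[
 m_Q\le2|R|s\le2|R|e^{2C}Cu_Qb_Q\le K|Q|u_Qb_Q .
\]

\smallskip
\emph{Step 4. The test function.}
Put $g=\max_{Q\in\mathcal G}b_Q\chi_Q$. This function is bounded and has compact support. By \eqref{pair}, \eqref{lacunary} and \eqref{holder},
\begin{equation}\label{lower}
 \frac12\le K\sum_{Q\in\mathcal G}u_Qb_Q|Q|
 \le K\int g\sum_{Q\in\mathcal G}u_Q\chi_Q\le2K\int gh\le4K\norm g{p'} .
\end{equation}

For $j\in\mathbb Z$, let $\mathcal G_j$ consist of the maximal cubes among those $Q\in\mathcal G$ with $2^j<b_Q\le2^{j+1}$. The cubes of $\mathcal G_j$ are pairwise disjoint and lie in $\{g>2^j\}$. If $2^j<g(x)\le2^{j+1}$, then $x$ belongs to some $Q\in\mathcal G_j$, and $g(x)\le2b_Q$. Hence, by \eqref{pair},
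\[
 \rho_{p'}(g)\le2^\beta\sum_j\sum_{Q\in\mathcal G_j}\int_Qb_Q^{p'(y)}\,dy
 \le2^\beta CK\sum_j2^{j+1}\int_{\{g>2^j\}}f
 \le2^{\beta+2}CK\int fg .
\]
By \eqref{lower} we have $\norm g{p'}\ge1/(8K)$, so \eqref{modular} and \eqref{holder} give
\[
 (8K)^{1-\beta}\norm g{p'}\le\rho_{p'}(g)\le2^{\beta+3}CK\norm f p\norm g{p'} .
\]
Dividing by $\norm g{p'}$, we obtain a positive lower bound for $\norm f p$ that depends only on $n,\beta,C$. This proves \eqref{goal}, and with it Theorem~\ref{main}.\qed

\section{An application}
No earlier boundedness criterion entered the argument. It therefore also proves the following part of \cite[Theorem~8.1]{Diening}.

\begin{corollary}[Diening]
For $1<p_-\le p_+<\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is bounded on $L^{p(\cdot)}$;
\item[(ii)] the operators $T_{\mathcal F}$ are bounded on $L^{p(\cdot)}$ uniformly over all disjoint families $\mathcal F$;
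\item[(iii)] $M$ is bounded on $L^{p'(\cdot)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Section~\ref{nec} shows that (i) implies (ii), and that (ii) implies $I_C<\infty$ for some $C>1$. By Section~\ref{suf}, the latter condition implies (i). Since $I_C$ does not change when $p(\cdot)$ and $p'(\cdot)$ are interchanged, this condition is also equivalent to (iii).
\end{proof}

\end{document}
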